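\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\F}{{\mathbb{F}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\bB}{{\mathbf{B}}}
\newcommand{\bC}{{\mathbf{C}}}
\newcommand{\bG}{{\mathbf{G}}}
\newcommand{\bH}{{\mathbf{H}}}
\newcommand{\bK}{{\mathbf{K}}}
\newcommand{\bL}{{\mathbf{L}}}
\newcommand{\bM}{{\mathbf{M}}}
\newcommand{\bP}{{\mathbf{P}}}
\newcommand{\bT}{{\mathbf{T}}}
\newcommand{\bU}{{\mathbf{U}}}
\newcommand{\bV}{{\mathbf{V}}}
\newcommand{\bW}{{\mathbf{W}}}
\newcommand{\tbG}{{\tilde{\bG}}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\cN}{{\mathcal{N}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\sR}{{{}^*\!R}}
\newcommand{\uni}{{\mathrm{uni}}}
\newcommand\CF{\operatorname{CF}}
\newcommand\Irr{\operatorname{Irr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
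\theoremstyle{definition}
\newtheorem{abs}[thm]{}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Character tables in adjoint type $E_6$]{On the Coxeter cell and the
character tables of $E_6(q)_{\text{ad}}$ and ${^2\!E}_6(q)_{\text{ad}}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geck has shown how to obtain the character tables of $E_6(q)_{\text{ad}}$
and ${^2\!E}_6(q)_{\text{ad}}$ for even~$q$, and a part of these tables for
all $q$ prime to~$3$. We give a simpler proof, which treats both groups
together and ends in one formula for all character values. It rests on
Steinberg's cross-section, orthogonality relations and one quadratic equation
over $\Z[1/2]$. The values of unipotent characters at unipotent elements in
types $D_4$, $D_5$ and $E_6$, which were an input to the earlier proof, are
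obtained along the way.
\end{abstract}

\maketitle

\section{Introduction} \label{intro}

Fix a prime $p\neq 3$ and a power $q$ of $p$. Let $\bG$ be a simple adjoint
group of type $E_6$ over $\overline{\F}_p$, with a Frobenius map $F$ defining
an $\F_q$-structure. Thus $\bG^F$ is $E_6(q)_{\text{ad}}$ or
${^2\!E}_6(q)_{\text{ad}}$. We are interested in passing from the
Deligne--Lusztig characters $R_{\bT,\theta}^\bG$ to the irreducible characters
of $\bG^F$. As in Geck's article \cite{GeE6}, the following data are taken as
given.
\begin{itemize}
\item[{\bf (D1)}] The conjugacy classes of $\bG^F$, and the semisimple classes
of the dual group (see Mizuno \cite{Miz}).
\item[{\bf (D2)}] The values of the $R_{\bT,\theta}^\bG$ and their
decomposition into irreducible characters (see Malle \cite{Mal} and Lusztig
\cite[Theorem~4.23]{LuB}).
\item[{\bf (D3)}] The decomposition of Lusztig induction of unipotent
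characters (see \cite[\S 4.6]{GM}).
\end{itemize}
The main result of \cite{GeE6} can be put as follows.

\smallskip
\textit{If $p=2$, the character table of $\bG^F$ can be constructed explicitly
from these data. For every $p\neq 3$, the same holds for the columns belonging
to elements whose semisimple part has a connected centraliser of type
$A_2{+}A_2{+}A_2$.}
\smallskip

The proof in \cite{GeE6} goes through the conjugacy classes of $\bG$. For
unipotent classes it uses the computations of Hetz \cite{He1}, \cite{He2}. For
centralisers of type $D_4$ and $D_5$ it needs further computations, in type
$D_5$ with the generalised Springer correspondence and Lusztig's algorithm. For
type $A_2{+}A_2{+}A_2$ it uses the classification of cuspidal character
sheaves, Shoji's theorem \cite{Sho} identifying them with almost characters,
the scalars found in \cite{GeEx}, and a computer calculation in a central
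extension of $\bG$. The non-unipotent characters are then reached by the
procedure of \cite[\S 4]{GeF4}, through two-variable Green functions.

We shall prove the result without these steps, in the explicit form of
Theorem~\ref{main}. The central object is the class function $m$ which counts
the rational Borel subgroups that an element moves into the relative position
of a Coxeter element. Its decomposition into irreducible characters is given by
the Hecke algebra. Its values are given by Steinberg's cross-section: among the
classes with a prescribed semisimple part, it is non-zero on exactly one. A
comparison of the two descriptions settles the regular classes. For $p=2$,
orthogonality then leaves a single unknown, and an integrality argument shows
that it is zero.

Several ideas are taken from earlier work. Counting points in Bruhat cells by
Hecke algebra characters is explained by Lusztig \cite[1.2]{LuW}. Geck
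\cite{GeEx}, \cite{GeE6} and Hetz \cite{He1}, \cite{He2} use such counts, and
Steinberg's cross-section, to choose class representatives and to fix scalars
in functions that are otherwise known; here we use them to find the functions.
Separating cosets by linear characters, as in Section~\ref{three}, is a device
from \cite[\S 4]{GeE6}. Our use of orthogonality in Section~\ref{two} is
modelled on the Lusztig--Shoji algorithm \cite[\S 24]{LuV}, with arithmetic
replacing the triangularity which geometry provides there.

No character sheaves or machine computations occur in our arguments. They do
occur in the proofs of two general theorems that we quote, the Mackey formula
and the description of Green functions by Springer representations; these
already belong to the theory behind {\bf (D2)} and {\bf (D3)}. The specific
data we use are Lusztig's Fourier matrices, one column of the character tables
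of the Weyl groups $E_6$ and $F_4$, and six unipotent centralisers.

Section~\ref{prelim} collects general facts. Section~\ref{nonunif} reduces the
problem to two kinds of class functions, and Section~\ref{cox} studies~$m$. The
two kinds of functions are evaluated in Sections~\ref{three} and~\ref{two}.

\section{Preliminaries} \label{prelim}

In this section $\bH$ is any connected reductive group with a Frobenius
map~$F$. We write $\CF(\bH^F)$ for the space of complex class functions, with
its usual inner product, and $A_\bH(g):=C_\bH(g)/C_\bH^\circ(g)$. A ``regular
subgroup'' is an $F$-stable Levi subgroup $\bL$ of some parabolic subgroup.
Lusztig induction and restriction are written $R_\bL^\bH$ and $\sR_\bL^\bH$.
They are adjoint to each other, and they preserve virtual characters,
rationality of values and the span of the unipotent characters. Our general
references are \cite{DM} and~\cite{GM}.

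\begin{abs} \label{unif}
Linear combinations of the $R_{\bT,\theta}^\bH$ are called ``uniform''. Let
$\cN(\bH)$ be the orthogonal complement of the space of uniform functions, that
is, the common kernel of the $\sR_\bT^\bH$ for all $F$-stable maximal
tori~$\bT$. If $f^\perp$ denotes the projection of $f\in\CF(\bH^F)$ to
$\cN(\bH)$, then by \cite[Prop.~10.2.4]{DM}
\begin{equation} \label{split}
f=|\bH^F|^{-1}\sum_{(\bT,\theta)}|\bT^F|\,\langle f,R_{\bT,\theta}^\bH\rangle\,
R_{\bT,\theta}^\bH+f^\perp.
\end{equation}
Both $R_\bL^\bH$ and $\sR_\bL^\bH$ preserve uniform functions, so by adjunction
they commute with $f\mapsto f^\perp$. So does multiplication by a linear
character of order prime to~$p$. If $Z(\bH)$ is connected and all components of
$\bH$ have type~$A$, then $\cN(\bH)=0$; see \cite[Cor.~2.4.19]{GM}.

We need two subspaces of $\cN(\bH)$. The space $\cN_1(\bH)$ consists of those
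functions which are linear combinations of unipotent characters, and
$\cN_\uni(\bH)$ of those which vanish at all non-unipotent elements.
\end{abs}

\begin{abs} \label{local}
Let $s\in\bH^F$ be semisimple. For $f\in\CF(\bH^F)$, let $d_sf$ be the class
function on $C_\bH^\circ(s)^F$ with value $f(su)$ at a unipotent element $u$,
and value $0$ elsewhere. The character formulae for Lusztig restriction and
induction \cite[\S 10.1]{DM} read
\begin{align}
d_s\circ\sR_\bL^\bH&=\sR_{C_\bL^\circ(s)}^{C_\bH^\circ(s)}\circ d_s
\qquad(s\in\bL^F),\label{res}\\
d_sR_\bL^\bH(f)&=\sum_{y\in\bH^F,\ s\in{}^y\bL}
\frac{|C_{{}^y\bL}^\circ(s)^F|}{|\bL^F|\,|C_\bH^\circ(s)^F|}\,
R_{C_{{}^y\bL}^\circ(s)}^{C_\bH^\circ(s)}\bigl(d_s({}^yf)\bigr).\label{ind}
\end{align}
Applying \eqref{res} to tori, we see that $f\in\cN(\bH)$ if and only if
$d_sf\in\cN_\uni(C_\bH^\circ(s))$ for all~$s$.
\end{abs}

\begin{abs} \label{mackey}
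Suppose that $Z(\bH)$ is connected and that $\bH$ has no component of type
$E_8$. Then the Mackey formula holds for Lusztig induction, by
Bonnaf\'e--Michel \cite{BM} and, for $q=2$, Taylor \cite{Tay}. We use it in the
following form. If $f\in\CF(\bL^F)$ and $f'\in\CF(\bL'^F)$ are killed by
Lusztig restriction to all proper regular subgroups, then
\[ \langle R_\bL^\bH(f),R_{\bL'}^\bH(f')\rangle=|\bL^F|^{-1}
\sum_{y\in\bH^F,\ {}^y\bL'=\bL}\langle f,{}^yf'\rangle.\]
\end{abs}

The next lemma is a case of the known invariance of Green functions under the
twisting operator.

\begin{lem} \label{twist}
Let $\cO$ be an $F$-stable unipotent class of $\bH$ and $u\in\cO^F$. Assume
that $|A_\bH(u)|=2$ and $u\notin C_\bH^\circ(u)$. Then $\cO^F$ consists of two
$\bH^F$-classes of equal size, and the difference of their indicator functions
lies in $\cN_\uni(\bH)$.
\end{lem}

\begin{proof}
The two classes are represented by $u$ and $u'=yuy^{-1}$, where
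$y^{-1}F(y)=u$. Let $\cB_u$ be the variety of Borel subgroups containing~$u$.
By Lusztig \cite{LuG} and Shoji \cite[II, Theorem~5.5]{Sho}, for all $p$ and
$q$ the Green functions are
\[ u\mapsto\sum_i(-1)^i\operatorname{Trace}\bigl(Fw,H^i(\cB_u)\bigr),\]
where $w$ is an element of the Weyl group in Springer's action. Conjugation by
$y^{-1}$ identifies $C_\bH(u')$ with $C_\bH(u)$ and $\cB_{u'}$ with $\cB_u$. It
respects Springer's action, and turns $F$ into the composite of $F$ with
conjugation by~$u$. As $u$ acts trivially on $C_\bH(u)$ and on $\cB_u$, the
centraliser orders and all Green functions agree at $u$ and~$u'$.
\end{proof}

\section{On the non-uniform part of a character} \label{nonunif}

We return to the group $\bG$ of the introduction, with root system $\Phi$ and
Weyl group~$\bW$. Put $\varepsilon=1$ in the split case, $\varepsilon=-1$ in
the twisted case, and
\[ x:=\varepsilon q.\]
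For semisimple $s\in\bG^F$ let $\bH_s:=C_\bG^\circ(s)$. Note that every Levi
subgroup of $\bG$ has a connected centre.

\begin{abs} \label{levi}
A subsystem of $\Phi$ which is not a sum of systems of type $A$ is parabolic of
type $D_4$, $D_5$ or $E_6$, and there is one $\bW$-orbit for each type. Let
$\bH\subseteq\bG$ be a regular subgroup of one of these types. We denote by
$\cL(\bH)$ a set of representatives of the $\bH^F$-classes of regular subgroups
$\bL\subseteq\bH$ of type $D_4$, and put $n_\bH(\bL):=|N_\bH(\bL)^F:\bL^F|$.

The group $N_\bG(\bL)/\bL\cong\mathfrak{S}_3$ acts faithfully on the Dynkin
diagram of $\bL$, and on the characters of $Z(\bL)$ by its reflection
representation. Hence $\cL(\bG)=\{\bL_1,\bL_2,\bL_3\}$, with the following
invariants.
\[\renewcommand{\arraystretch}{1.1}\begin{array}{cccc}\hline
j&1&2&3\\\hline
\text{type of }\bL_j^F&D_4(q)&{^2\!D}_4(q)&{^3\!D}_4(q)\\
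|Z(\bL_j)^F|&(x-1)^2&x^2-1&x^2+x+1\\
n_\bG(\bL_j)&6&2&3\\\hline\end{array}\]
We say that $\bL$ has ``form $j$'' if it is $\bG^F$-conjugate to $\bL_j$. If
$\bH$ has type $D_5$, then $|Z(\bH)^F|=q-\varepsilon$ and $\cL(\bH)$ has two
members, of forms $1$ and $2$, both with $n_\bH(\bL)=2$. For $\bH$ of type
$D_5$ or $E_6$, one member of $\cL(\bH)$ is a Levi complement of an $F$-stable
parabolic subgroup of $\bH$. It has form $1$ if $\varepsilon=1$, and form $2$
if $\varepsilon=-1$.
\end{abs}

\begin{abs} \label{unip}
We recall what we need about unipotent characters from \cite[Chap.~4]{LuB} and
\cite[Chap.~13]{Ca}. The dimension of $\cN_1(\bH)$ is the number of unipotent
characters minus the number of classes of $F$-stable maximal tori. It is $1$,
$2$, $5$ in types $D_4$, $D_5$, $E_6$ respectively.

(a) Let $\bL$ be regular of type $D_4$. Then $\cN_1(\bL)$ is spanned by a
function $f_\bL$ such that $2f_\bL$ is a signed sum of the four characters in
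the only non-trivial family. These characters are rational-valued and are fixed
by $N_\bG(\bL)^F$; see \cite[\S 4.5]{GM}. The sign of $f_\bL$ will be chosen in
Lemma~\ref{induced}.

(b) For $\varepsilon=1$, let $[a,b]$ be the principal series character labelled
by $\phi_{a,b}\in\Irr(\bW)$. The other unipotent characters are $[D_4,1]$,
$[D_4,r]$, $[D_4,\mathrm{sgn}]$ and the cuspidal characters $[\omega]$,
$[\omega^2]$, where $\omega$ is a primitive cube root of unity. For
$\varepsilon=-1$ the same symbols denote the Ennola transforms
\cite[Theorem~3.3]{BMM}. These are the unipotent characters of
${^2\!E}_6(q)$, each multiplied by a sign, in such a way that the degrees are
the same polynomials in $x$ and the multiplicities in the $R_{\bT,1}^\bG$ are
the same as in the split case. In both cases, the Fourier matrices give the
following orthonormal basis of $\cN_1(\bG)$:
\begin{align*}
\xi_1&=\tfrac12\bigl([30,3]-[15,5]-[15,4]+[D_4,1]\bigr),\\
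\xi_2&=\tfrac12\bigl([80,7]-[20,10]-[60,8]+[D_4,r]\bigr),\\
\xi_3&=\tfrac12\bigl([30,15]-[15,17]-[15,16]+[D_4,\mathrm{sgn}]\bigr),\\
\chi_1&=\tfrac13\bigl([80,7]+[20,10]-[90,8]-[10,9]+2[\omega]-[\omega^2]\bigr),\\
\chi_2&=\tfrac13\bigl([80,7]+[20,10]-[90,8]-[10,9]-[\omega]+2[\omega^2]\bigr).
\end{align*}
Here $[\omega]$ and $[\omega^2]$ are complex conjugate, and all other unipotent
characters are rational-valued \cite[\S 4.5]{GM}. So $\chi_2=\overline{\chi}_1$,
and the $\xi_i$ take values in $\frac12\Z$.

(c) The map $\sR_{\bL_1}^\bG$ sends $[D_4,1]$, $[D_4,r]$, $[D_4,\mathrm{sgn}]$
to $\delta$, $2\delta$, $\delta$, where $\delta$ is a unipotent character up to
sign. For $\varepsilon=1$ this is Harish-Chandra theory with relative Weyl
group $\mathfrak{S}_3$. For $\varepsilon=-1$ it is the Ennola transform of that
statement; see \cite[Theorems~3.2, 3.3]{BMM}.
\end{abs}

\begin{lem} \label{odd}
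Let $\bL\subseteq\bG$ be regular of type $D_4$ and $f\in\cN(\bL)$. Then $f$ is
killed by all proper Lusztig restrictions, and $d_sf=0$ for every semisimple
$s\in\bL^F\setminus Z(\bL)$ of odd order.
\end{lem}

\begin{proof}
A proper regular subgroup $\bK\subset\bL$ has a connected centre and only
components of type~$A$, so $\cN(\bK)=0$. This gives the first claim. Since $2$
is the only bad prime for $D_4$, the group $C_\bL^\circ(s)$ is such a subgroup
$\bK$. So the second claim follows from~\ref{local}.
\end{proof}

\begin{lem} \label{induced}
The signs of the $f_\bL$ can be chosen such that $R_\bL^\bG(f_\bL)$ equals
\[ \xi_1+2\xi_2+\xi_3,\qquad \xi_1-\xi_3,\qquad \xi_1-\xi_2+\xi_3\]
for $\bL$ of form $1$, $2$, $3$ respectively.
\end{lem}

\begin{proof}
By \ref{mackey}, the three functions $R_{\bL_j}^\bG(f_{\bL_j})\in\cN_1(\bG)$
are orthogonal, with squared norms $6$, $2$, $3$. Each is half of a
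rational-valued virtual character, so it has the shape
$\sum_ia_i\xi_i+b(\chi_1+\chi_2)$. The coefficients of the $[D_4,\cdot\,]$ and
of $[\omega]$ show that $a_i\in\Z$ and $b\in\frac32\Z$. Then $2b^2$ is an
integer not exceeding $6$, which forces $b=0$. For $j=1$ we get
$(a_1,a_2,a_3)=\pm(1,2,1)$ from \ref{unip}(c). The only integer vectors of
squared length $2$ or $3$ orthogonal to this are $\pm(1,0,-1)$ and
$\pm(1,-1,1)$.
\end{proof}

We fix these signs. Then $f_\bL=\sR_\bL^\bG(\xi_1)$, since $\cN_1(\bL)$ is
one-dimensional. In particular ${}^yf_\bL=f_{{}^y\bL}$ for $y\in\bG^F$, and the
coefficients in the next formula are known from {\bf (D3)}.

\begin{prop} \label{perp}
Let $\bH\subseteq\bG$ be a regular subgroup and $\rho\in\Irr(\bH^F)$. Then
either $\rho$ is uniform, or $\rho=\pm R_\bM^\bH(\lambda\psi)$ where
$\bM\subseteq\bH$ is regular of type $D_4$, $D_5$ or $E_6$, $\lambda$ is a
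linear character of $\bM^F$ of order prime to~$p$, and $\psi\in\Irr(\bM^F)$ is
unipotent. In the second case we have, with the same sign,
\[ \pm\rho^\perp=\sum_{\bL\in\cL(\bM)}
\frac{\langle\psi,R_\bL^\bM(f_\bL)\rangle}{n_\bM(\bL)}\,R_\bL^\bH(\lambda f_\bL)
+\sum_{i=1,2}\langle\psi,\chi_i\rangle\,\lambda\chi_i,\]
where the last sum is present only if $\bM=\bG$.
\end{prop}

\begin{proof}
Let $t$ be a semisimple element of the dual group which labels the Lusztig
series of~$\rho$. Its centraliser is connected. If this centraliser only has
components of type $A$, then $\rho$ is uniform by \cite[Theorem~4.23]{LuB}.
Otherwise, by \ref{levi}, it is a Levi subgroup dual to some $\bM$ as above.
Then $\rho=\pm R_\bM^\bH(\lambda\psi)$, where $\lambda$ is the linear character
attached to~$t$; see \cite[Prop.~2.5.21, Theorem~3.3.22]{GM}.

By \ref{mackey}, the functions $R_\bL^\bM(f_\bL)$ are orthogonal, with squared
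norms $n_\bM(\bL)$. Together with $\chi_1,\chi_2$ if $\bM=\bG$, they form an
orthogonal basis of $\cN_1(\bM)$, by the dimensions in~\ref{unip} and
Lemma~\ref{induced}. Expand $\psi^\perp$ in this basis, multiply by $\lambda$
and apply~$R_\bM^\bH$.
\end{proof}

Thus it suffices to evaluate $\chi_1$, $\chi_2$ and the functions
$R_\bL^\bG(\lambda f_\bL)$.

\section{On the Bruhat cell of a Coxeter element} \label{cox}

Let $\bT_0\subseteq\bB$ be an $F$-stable maximal torus and Borel subgroup of
$\bG$. In Bourbaki's numbering of the simple reflections, put
$c:=s_1s_6s_3s_5s_4s_2$. This is a Coxeter element both of $\bW$ and of
$\bW^F$. We define
\[ m(g):=\bigl|\{y\bB\in(\bG/\bB)^F\mid y^{-1}gy\in\bB c\bB\}\bigr|
\qquad(g\in\bG^F).\]

\begin{abs} \label{hecke}
The number $m(g)$ is the trace of $gT_c$ on $\C[\bG^F/\bB^F]$, where $T_c$ is
the standard basis element of the Hecke algebra. Hence
$m=\sum_\phi\phi_q(T_c)\rho_\phi$, where $\phi$ runs over $\Irr(\bW^F)$, and
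$\phi_q$ and $\rho_\phi$ are the corresponding characters of the Hecke algebra
and of $\bG^F$. The element $T_c^{12}=T_{w_0}^2$ is central, and this yields
\[ \phi_q(T_c)=\phi(c)\,q^{(72-a-A)/12},\]
where $a$ and $A$ are the valuation and the degree of the degree polynomial of
$\rho_\phi$; see \cite[Chap.~9]{GP}. Twelve of the values $\phi(c)$ are
non-zero, and we obtain
\begin{align*}
m={}&x^6[1,0]-x^5[6,1]+x^4\bigl([30,3]-[15,4]\bigr)\\
&+x^3\bigl([20,10]+[60,8]-[90,8]-[10,9]\bigr)\\
&+x^2\bigl([30,15]-[15,16]\bigr)-x[6,25]+[1,36].
\end{align*}
(For $\varepsilon=-1$ the group $\bW^F$ has type $F_4$. The twelve terms then
belong, in this order, to characters $\phi$ of degrees
$1,2,2,1,12,4,6,6,2,1,2,1$. We have $\phi(c)=-1$ for the degrees $2$ and $6$,
and $\phi(c)=1$ for the others. Each bracket except the first and the last
equals $-\rho_\phi$.)

Taking inner products with the basis in \ref{unip}(b), we find
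\begin{equation} \label{mperp}
m^\perp=x^4\xi_1-x^3\xi_2+x^2\xi_3+x^3(\chi_1+\chi_2).
\end{equation}
By Lemma~\ref{induced} and the table in \ref{levi}, it follows that
\begin{equation} \label{mL}
\langle R_\bL^\bG(f_\bL),m\rangle=q^2\,|Z(\bL)^F|\qquad
\text{for every regular $\bL$ of type $D_4$}.
\end{equation}
\end{abs}

\begin{abs} \label{section}
Let $\pi\colon\tbG\rightarrow\bG$ be the simply connected covering. The group
$\bG$ acts on $\tbG$ by conjugation. Write
$\pi^{-1}(\bB)=\tilde{\bT}\bU$, where $\tilde{\bT}=\pi^{-1}(\bT_0)$ and $\bU$
is the unipotent radical. Let $\bU^-$ be opposite to $\bU$, let $\dot{c}\in\tbG$
represent $c$, and put $S:=\bU\dot{c}\cap\dot{c}\,\bU^-$. We use two theorems
of Steinberg.
\begin{itemize}
\item[(a)] The set $S$ consists of regular elements and meets every regular
class of $\tbG$ in exactly one point \cite[Theorem~1.4]{St}.
\item[(b)] Conjugation gives a bijection
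$\bU\times S\rightarrow\bU\dot{c}\,\bU$ (\cite[8.9]{St}; a proof is in
He--Lusztig \cite[Theorem~3.6]{HL}).
\end{itemize}
The map $1-c$ sends the weight lattice onto the root lattice, because the images
of the fundamental weights are unitriangular combinations of the simple roots.
So the endomorphism $t\mapsto\dot{c}^{-1}t\dot{c}\,t^{-1}$ of $\tilde{\bT}$ is
surjective with kernel $Z(\tbG)$. In other words, $\bT_0$ permutes the pieces
$\bU\dot{c}t\bU$ ($t\in\tilde{\bT}$) of $\pi^{-1}(\bB c\bB)$ simply
transitively. With (b), this shows:
\begin{itemize}
\item[(c)] Conjugation gives a bijection
$\bB\times S\rightarrow\pi^{-1}(\bB c\bB)$.
\end{itemize}
\end{abs}

\begin{prop} \label{key}
For each semisimple $s\in\bG^F$ there is a regular unipotent element $u_s$ of
$\bH_s$, fixed by $F$, such that
\[ \langle h,d_sm\rangle=h(u_s)\qquad\text{for all $h\in\CF(\bH_s^F)$}.\]
That is, $d_sm$ has the value $|C_{\bH_s}(u_s)^F|$ on the $\bH_s^F$-class of
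$u_s$, and vanishes elsewhere.
\end{prop}

\begin{proof}
The group $\bH_s$ acts on the set
\[ X:=\{(u,y\bB)\in\bH_s\times\bG/\bB\mid u\text{ unipotent},\
y^{-1}suy\in\bB c\bB\}.\]
We claim that the action is simply transitive. If $(u,y\bB)\in X$, then $su$ is
regular in $\bG$ by \ref{section}(a) and~(c), so $u$ is regular in $\bH_s$. The
regular unipotent elements of $\bH_s$ form one class. Fix such an element $u$,
and a lift $\tilde{g}\in\tbG$ of the regular element~$su$. Centralisers of
semisimple elements of $\tbG$ are connected, so the stabiliser of $\tilde{g}$
in $\bG$ is $C_{\bH_s}(u)$. By \ref{section}(c), the fibre of $X$ over $u$ is
identified with $\{y\in\bG\mid y^{-1}\tilde{g}y\in S\}$. By \ref{section}(a),
this set is a single coset of $C_{\bH_s}(u)$. The claim follows.

By Lang's Theorem, $X^F$ is non-empty and $\bH_s^F$ acts simply transitively on
it. Let $u_s$ be the first component of a point of $X^F$. Then
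\[ |\bH_s^F|\,\langle h,d_sm\rangle=\sum_{(u,y\bB)\in X^F}h(u)
=|\bH_s^F|\,h(u_s).\qedhere\]
\end{proof}

\section{Centralisers of type $A_2{+}A_2{+}A_2$ in characteristic $\neq 3$}
\label{three}

The semisimple elements of $\bG$ with connected centraliser of type
$A_2{+}A_2{+}A_2$ form one class $\bC_0$, and $|A_\bG(s)|=3$ for $s\in\bC_0$;
see \cite{Miz}. Let $\Sigma$ be the class of regular elements with semisimple
part in $\bC_0$. In this section $s$ denotes an element of $\bC_0^F$.

\begin{abs} \label{a2}
A base for $\bH_s$ is obtained by deleting the node with label $3$ from the
extended Dynkin diagram; the other labels are $1$ and $2$. For a proper set $J$
of nodes, the order of the torsion subgroup of $\Z\Phi/\Z J$ is the greatest
common divisor of the labels outside~$J$. Hence $Z(\bH_s)=\langle s\rangle$ has
order~$3$, and every proper Levi subgroup of $\bH_s$ has a connected centre.

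Let $u\in\bH_s$ be unipotent. Since we are in type $A$, the image of $Z(\bH_s)$
generates $A_{\bH_s}(u)$. If $u$ is not regular, then it lies in a proper Levi
subgroup $\bK$, and $Z(\bH_s)\subseteq Z(\bK)\subseteq C_{\bH_s}^\circ(u)$. So
$A_{\bH_s}(u)$ is trivial. If $u$ is regular, then $C_{\bH_s}(u)$ is the direct
product of $\langle s\rangle$ and a connected unipotent group of dimension~$6$.
Thus $\bH_s^F$ has three classes of regular unipotent elements, each with
centraliser order $3q^6$.

In type $A$, the Green functions span the functions on unipotent elements which
are constant on geometric classes (apply \ref{unif} to the adjoint quotient).
So $\cN_\uni(\bH_s)$ consists of the functions supported on the three regular
classes whose three values add up to~$0$. The group $C_\bG(s)^F/\bH_s^F$ has
order $1$ or $3$. It fixes $d_sm$, hence the class of $u_s$, hence all three
classes. They therefore give three distinct $\bG^F$-classes
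$C_0,C_1,C_2\subseteq\Sigma^F$, where $su_s\in C_0$.
\end{abs}

\begin{abs} \label{cosets}
Let $Z:=Z(\tbG)$. Sending $\pi(\tilde{g})$ to $\tilde{g}^{-1}F(\tilde{g})$
identifies $\bG^F/\pi(\tbG^F)$ with $Z/\{z^{-1}F(z)\mid z\in Z\}$, a group of
order $d=\gcd(3,x-1)$; see \cite[Prop.~1.4.13]{GM}. Its characters form a set
$\Lambda$ of linear characters of $\bG^F$. These are the $\lambda$ that occur
for $\bM=\bG$ in Proposition~\ref{perp}, and multiplication by distinct
$\lambda\in\Lambda$ takes the unipotent characters to distinct Lusztig series
\cite[Props.~2.5.20, 2.5.21]{GM}. So the $2d$ functions $\lambda\chi_i$ are
orthonormal.

Since $|A_\bG(s)|=|Z|$, the three lifts of $s$ are conjugate. Thus
$\pi^{-1}(\bC_0)$ is one $\bG$-orbit, with connected stabilisers. By Lang's
Theorem, for each $z\in Z$ the solutions of $F(\tilde{s})=z\tilde{s}$ in
$\pi^{-1}(\bC_0)$ form one $\bG^F$-orbit. So each coset of $\pi(\tbG^F)$
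contains exactly one $\bG^F$-class of $\bC_0^F$, as also observed in
\cite[Example~4.6]{GeE6}. Since $A_\bG(s)$ is abelian, the number of these
classes is $|A_\bG(s)^F|$. Hence $|C_\bG(s)^F:\bH_s^F|=d$, and every element of
$\Sigma^F$ has a centraliser of order $3dq^6$ in~$\bG^F$.
\end{abs}

The values in part (b) below were first found by Geck \cite[\S 5]{GeEx},
\cite[\S 5]{GeE6}, using character sheaves.

\begin{prop} \label{cusp}
{\rm (a)} The functions $R_\bL^\bG(\lambda f_\bL)$ of Proposition~\ref{perp}
vanish at all elements with semisimple part in $\bC_0$.

{\rm (b)} The functions $\chi_1,\chi_2$ vanish outside $\Sigma^F$. For each
$s\in\bC_0^F$, the classes $C_1,C_2$ can be numbered such that
\[ \chi_1=x^3\omega^k\quad\text{and}\quad\chi_2=x^3\omega^{-k}
\quad\text{on }C_k\qquad(k=0,1,2).\]
\end{prop}

\begin{proof}
An element of $\bC_0$ has order $3$ and is not central in any Levi subgroup of
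type~$D_4$. So (a) follows from \eqref{ind} and Lemma~\ref{odd}.

Let $V$ be the space of functions in $\cN(\bG)$ which vanish outside
$\Sigma^F$. By \ref{local}, \ref{a2} and \ref{cosets}, we have $\dim V=2d$. By
Proposition~\ref{perp}, an irreducible character differs from its projection to
the span of the $\lambda\chi_i$ by a uniform function plus a combination of the
functions in~(a). This difference is orthogonal to $V$. Hence $V$ is contained
in the span of the $\lambda\chi_i$, and the dimensions show that the two spaces
are equal. In particular, $\chi_1,\chi_2\in V$.

Fix $s$, and let $v_i\in\C^3$ be the vector of values of $\chi_i$ on
$C_0,C_1,C_2$. Its coordinates add up to~$0$. The indicator function of the
coset $s\pi(\tbG^F)$ is $e=d^{-1}\sum_{\lambda\in\Lambda}\lambda(s)^{-1}\lambda$,
and this coset meets $\Sigma^F$ in $C_0\cup C_1\cup C_2$. From
$\langle e\chi_i,\chi_j\rangle=\delta_{ij}/d$ we see that $v_1,v_2$ are
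orthogonal, of squared length $3q^6$.

By Proposition~\ref{key}, the values of $m$ on the three classes are
$(3q^6,0,0)$. Uniform functions are constant on $C_0\cup C_1\cup C_2$, and the
$\xi_i$ vanish there by (a) and Lemma~\ref{induced}. So \eqref{mperp} gives
\[ v_1+v_2=x^3(2,-1,-1).\]
The vector $v_1-v_2$ is orthogonal to this one and to $(1,1,1)$. It has squared
length $6q^6$, and it is purely imaginary since $\chi_2=\overline{\chi}_1$.
Therefore $v_1-v_2=\pm\sqrt{-3}\,x^3(0,1,-1)$, which proves~(b).
\end{proof}

\section{The character table in characteristic~$2$} \label{two}

Except in Theorem~\ref{main}, we now assume that $p=2$. Let $\bH\subseteq\bG$
be a regular subgroup of type $D_4$, $D_5$ or~$E_6$.

\begin{abs} \label{green}
Let $\bL\subseteq\bH$ be regular of type $D_4$. All semisimple elements now
have odd order. So, by Lemma~\ref{odd}, $f_\bL$ is supported on elements with
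semisimple part in $Z(\bL)^F$. Unipotent characters are invariant under
translation by $Z(\bL)^F$. Hence, if $h$ is a linear combination of unipotent
characters of $\bL^F$, then
\begin{equation} \label{centre}
\langle d_1f_\bL,d_zh\rangle=|Z(\bL)^F|^{-1}\langle f_\bL,h\rangle
\qquad\text{for all $z\in Z(\bL)^F$}.
\end{equation}
We put $Q_\bL^\bH:=R_\bL^\bH(d_1f_\bL)=d_1R_\bL^\bH(f_\bL)$. By \ref{mackey}
and \eqref{centre}, the rational-valued functions $Q_\bL^\bH$ for
$\bL\in\cL(\bH)$ are orthogonal, with squared norms $n_\bH(\bL)/|Z(\bL)^F|$.
They form a basis of $\cN_\uni(\bH)$. Indeed, this space is spanned by the
$d_1(\rho^\perp)$ for $\rho\in\Irr(\bH^F)$, and we can apply $d_1$ to the
formula in Proposition~\ref{perp}, noting that $d_1\chi_i=0$ by
Proposition~\ref{cusp}.
\end{abs}

\begin{abs} \label{classes}
Let $\bK\subseteq\bH$ be a Levi subgroup of type $D_4$, $D_5$ or $E_6$, and let
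$u$ be regular unipotent in $\bK$. The $\bH$-class $\cO$ of $u$ is $F$-stable;
we name it after the type of~$\bK$. We have $|A_\bH(u)|=2$, and the centraliser
orders of the elements of $\cO^F$ are those in Table~\ref{values}; see
\cite{Miz} and \cite[Chaps.~8, 22]{LS}.

The group $C_\bH^\circ(u)\cap\bK$ is the centraliser of the torus $Z(\bK)$ in
$C_\bH^\circ(u)$, so it is connected. Since $2$ is a bad prime for $\bK$, we
have $u\notin C_\bK^\circ(u)$ by a theorem of Springer \cite[III, 1.14]{SS}.
Hence $u\notin C_\bH^\circ(u)$, and Lemma~\ref{twist} applies. Thus $\cO^F$
consists of two classes $\cO^+,\cO^-$ of the same size, and the function
$Y_\cO$ with values $\pm1$ on $\cO^\pm$ and $0$ elsewhere lies in
$\cN_\uni(\bH)$.

There are exactly $|\cL(\bH)|$ such classes $\cO$, so the $Y_\cO$ form a second
orthogonal basis of $\cN_\uni(\bH)$. In particular, each $Q_\bL^\bH$ is a
linear combination of them. The sum $\sum_bb(u)b(u')/\langle b,b\rangle$ is the
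same for all real orthogonal bases $\{b\}$ of this space. For $u\in\cO^F$, this
gives
\begin{equation} \label{orth}
\sum_{\bL\in\cL(\bH)}\frac{|Z(\bL)^F|}{n_\bH(\bL)}\,Q_\bL^\bH(u)\,Q_\bL^\bH(u')=
\begin{cases}\frac12|C_\bH(u)^F|&\text{if }u'=u,\\
0&\text{if }u'\notin\cO.\end{cases}
\end{equation}
\end{abs}

\begin{table}[htbp]
\caption{The values $Q_\bL^\bH(u)$ for $u\in\cO^+$} \label{values}
\begin{center}{\footnotesize
$\renewcommand{\arraystretch}{1.25}\setlength{\arraycolsep}{4pt}
\begin{array}{cccccc}\hline
\bH&\cO&|C_\bH(u)^F:Z(\bH)^F|&\bL\text{ of form }1&\text{form }2&
\text{form }3\\\hline
D_4&D_4&2q^4&q^2&q^2&q^2\\\hline
D_5&D_5&2q^5&q^2&q^2&\\
&D_4&2q^7(q^2{-}1)&q^3(1{+}x)&q^3(1{-}x)&\\\hline
E_6&E_6&2q^6&q^2&q^2&q^2\\
&D_5&2q^9(q{-}\varepsilon)&q^3(1{+}2x)&q^3&q^3(1{-}x)\\
&D_4&2q^{13}(q^2{-}1)(q^3{-}\varepsilon)&q^5(1{+}x)(1{+}x{+}x^2)&
q^5(1{-}x^3)&q^5(1{-}x)(1{-}x^2)\\\hline
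\end{array}$}
\end{center}
\end{table}

\begin{prop} \label{table}
Assume that $\bH=\bH_s$ for a semisimple $s\in\bG^F$. Then the classes
$\cO^\pm$ can be named such that the value of $Q_\bL^\bH$ is the entry of
Table~\ref{values} on $\cO^+$, the negative of that entry on $\cO^-$, and $0$
on all other classes.
\end{prop}

\begin{proof}
By \ref{classes}, it suffices to find, for each $\cO$, the row
$(Q_\bL^\bH(u))_{\bL\in\cL(\bH)}$ for $u\in\cO^F$, up to a common sign.

\smallskip
{\it Step 1: the regular class of $\bH$.} We have $s\in Z(\bL)^F$. Using
Proposition~\ref{key}, then adjunction and \eqref{res}, then \eqref{centre}
and \eqref{mL}, we obtain
\[ Q_\bL^\bH(u_s)=\langle Q_\bL^\bH,d_sm\rangle
=\langle d_1f_\bL,d_s\,\sR_\bL^\bG(m)\rangle
=\frac{\langle R_\bL^\bG(f_\bL),m\rangle}{|Z(\bL)^F|}=q^2.\]

{\it Step 2: the class $D_5$ in $\bH=\bG$.} Let $u\in\bG^F$ lie in this class.
By Lemma~\ref{induced} and Step~1, the relation \eqref{orth} with $u'$ regular
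unipotent says that $x^2\xi_1(u)-x\xi_2(u)+\xi_3(u)=0$. So we can write
\[ (\xi_1(u),\xi_2(u),\xi_3(u))=q^2(a,\ xa+t,\ xt)\qquad
\text{with }a,t\in\Z[1/2].\]
The row we are looking for, divided by $q^2$, is then
\begin{equation} \label{row}
a\,(1+2x,\ 1,\ 1-x)+t\,(2+x,\ -x,\ x-1).
\end{equation}
Insert this into \eqref{orth} with $u'=u$. The weights are $(x-1)^2/6$,
$(x^2-1)/2$ and $(x^2+x+1)/3$. After cancelling $q^4(x-1)$ we get
\begin{equation} \label{quad}
x^3a^2-2xat+(x^3+x^2-1)t^2=x^5.
\end{equation}
We shall show that $t=0$.

The relation \eqref{orth} for the group $\bL$ itself shows that $d_1f_\bL$
takes values in $\{0,\pm q^2\}$. Harish-Chandra induction preserves
integer-valued functions. So, by \ref{levi}, the first coordinate of
\eqref{row} is an integer if $\varepsilon=1$, and the second one if
$\varepsilon=-1$. In both cases the $2$-adic valuation $\nu$ satisfies
$\nu(a)\geq\min\{0,\nu(t)\}$.

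Suppose that $\nu(t)\leq\nu(q)$. Then $\nu(xa)\geq\nu(t)$. Hence $x^3a^2$,
$2xat$ and $x^5$ all have valuation greater than $2\nu(t)$, whereas the
remaining term of \eqref{quad} has valuation $2\nu(t)$. This is impossible, so
$t\in2q\Z$. Now multiply \eqref{quad} by $x$ and complete the square:
\[ (x^2a-t)^2+(x+1)(x^3-1)\,t^2=q^6.\]
For both signs $\varepsilon$ we have $(x+1)(x^3-1)>q^4/2$, so $t^2<2q^2$. Thus
$t=0$ and $a=\pm q$, as required.

\smallskip
{\it Step 3: the class $D_4$ in $\bH$ of type $D_5$ or $E_6$.} In each case
this is the only row left. The left hand side of \eqref{orth} is a positive
definite form on rows. So the last row is determined up to sign by its length
and by being orthogonal to the others. The rows in Table~\ref{values} satisfy
these conditions, as one sees by substitution.
\end{proof}

We can now assemble the result stated in the introduction.

\begin{thm} \label{main}
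Let $\rho\in\Irr(\bG^F)$, and let $g\in\bG^F$ have Jordan decomposition $su$.
Assume that $p=2$, or that $p\neq3$ and $s\in\bC_0$. Then
\[ \rho(g)=|\bG^F|^{-1}\sum_{(\bT,\theta)}|\bT^F|\,\langle\rho,
R_{\bT,\theta}^\bG\rangle\,R_{\bT,\theta}^\bG(g)+\rho^\perp(g),\]
where $\rho^\perp$ is zero or the linear combination in Proposition~\ref{perp}.
The terms of that combination have the following values.
\begin{itemize}
\item[(a)] $\lambda\chi_1(g)=\lambda(s)x^3\omega^k$ and
$\lambda\chi_2(g)=\lambda(s)x^3\omega^{-k}$ if $s\in\bC_0$ and $g\in C_k$. Both
are $0$ if $g\notin\Sigma$.
\item[(b)] $R_\bL^\bG(\lambda f_\bL)(g)=0$ unless $\bH_s$ contains a
$\bG^F$-conjugate $\bL'$ of $\bL$. In that case
\[ R_\bL^\bG(\lambda f_\bL)(g)=|C_\bG(s)^F:\bH_s^F|\;Q_{\bL'}^{\bH_s}(u)
\sum_z\lambda(z),\]
where $z$ runs over the $\bG^F$-conjugates of $s$ in $Z(\bL)^F$, and
$Q_{\bL'}^{\bH_s}(u)$ is given by Proposition~\ref{table}.
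\end{itemize}
In particular, $\rho(g)$ is determined by {\bf (D1)}, {\bf (D2)}, {\bf (D3)}.
\end{thm}

\begin{proof}
The first formula is \eqref{split}. Proposition~\ref{cusp} gives (a), and also
(b) for $s\in\bC_0$. Now let $p=2$ and apply \eqref{ind}. By Lemma~\ref{odd},
an element $y\in\bG^F$ contributes only if $z:=y^{-1}sy$ lies in $Z(\bL)$, that
is, if ${}^y\bL\subseteq\bH_s$. Its contribution is
$|\bH_s^F|^{-1}\lambda(z)\,Q_{{}^y\bL}^{\bH_s}(u)$. The last factor does not
depend on $y$, because all ${}^y\bL$ have the same form. Finally, each $z$
arises from $|C_\bG(s)^F|$ elements~$y$.
\end{proof}

\begin{rem} \label{names}
The choice of the names $\cO^\pm$ and $C_1,C_2$ only affects the order of the
columns of the character table. The classes can also be recognised inside the
group. If $\cO$ is regular in $\bH_s$, then $\cO^+$ is the class of $u_s$, so
$s\cO^+$ lies in a class of $\bG^F$ which meets $\bB c\bB$, and $s\cO^-$ does
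not. The same property singles out $C_0$. The classes $C_1,C_2$ are its twists
by the two non-trivial elements of $Z(\bH_s)$.

If $\cO$ is not regular, let $\bP=\bL\bV$ be the $F$-stable parabolic subgroup
of $\bH_s$ of type $D_4$ which contains $u_s$, with unipotent radical $\bV$ and
$F$-stable Levi complement~$\bL$. No other conjugate of $\bP$ contains $u_s$,
so $f_\bL$ has the value $Q_\bL^{\bH_s}(u_s)=q^2$ at the image of $u_s$
in~$\bL$. The entries of Table~\ref{values} for this $\bL$ are positive, so
$\sR_\bL^{\bH_s}(Y_\cO)$ is a positive multiple of $d_1f_\bL$. Thus $\cO^+$ is
the class which has more points in the coset $u_s\bV^F$.
\end{rem}

\begin{rem} \label{d4d5}
Table~\ref{values} remains valid when $\bH$ is not of the form $\bH_s$. In type
$D_4$ this is just \eqref{orth}. In type $D_5$ we have $\bH=\bH_s$ for any
$1\neq s\in Z(\bH)^F$, so only $x=2$ is missing. Then $\bH$ is a Levi
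complement of an $F$-stable parabolic subgroup $\bP$ of $\bG$. For regular
unipotent $u\in\bP^F$, with image $\bar{u}\in\bH^F$, we have
$Q_\bL^\bH(\bar{u})=Q_\bL^\bG(u)$, and this replaces Step~1.

So we also obtain the values of the unipotent characters at unipotent elements
in types $D_4$ and $D_5$ for all even~$q$. For example, in type $D_5$ half the
sum and half the difference of the two columns are $(q^2,q^3)$ and
$(0,\varepsilon q^4)$. Up to the sign of the second function, these are the
values found by Hetz in the appendix of~\cite{GeE6}.
\end{rem}

\end{document}
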